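\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A universal bound for the order of the displacement map
in Abel-type unfoldings of Newtonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomial perturbations of the Hamiltonian $y^2/2+V(x)$
which are at most linear in $y$ in the first equation and at most cubic
in $y$ in the second. For perturbations linear in the small parameter,
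we prove that the order of the first nonzero generating (Melnikov)
function is bounded by an absolute constant. This constant does not
depend on the potential, on the period annulus, or on the degree $n$
of the perturbation. As a consequence, at most $Cd^{11}n$ limit cycles
bifurcate from the annulus, where $d=\deg V\le n$. For arbitrary
analytic dependence on the parameter we obtain the bound $Cd^{11}n^2$,
again at all orders. The results hold for every period annulus outside
one explicit degenerate family. In particular, they hold for all
potentials with nondegenerate critical points and for all potentials
of odd degree.
\end{abstract}

\section{Introduction}

Let $H=y^2/2+V(x)$, where $V$ is a real polynomial of degree $d\ge2$,
and consider the system
$$
\left\{\begin{array}{l}
\dot x=y+\e P(x,y,\e),\\
\dot y=-V'(x)+\e Q(x,y,\e).
\end{array}\right.
\eqno{(1_\e)}
$$
Here $P,Q$ are real polynomials in $x,y$ whose coefficients are
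analytic at $\e=0$. Fix a period annulus $\mathcal A$ of $(1_0)$,
formed by ovals $\delta(t)\subset\{H=t\}$ with $t$ in an open interval
$\Sigma$. Let $\mathcal P_\e$ be the first return map, written in the
coordinate $t=H$. Unless it is the identity,
$$
\mathcal P_\e(t)-t=\e^kM_k(t)+O(\e^{k+1}),\qquad M_k\not\equiv0 .
$$
The number of zeros of the {\it generating function} $M_k$ bounds the
number of limit cycles which tend to ovals of $\mathcal A$ as $\e\to0$.

For $k=1$ this function is an Abelian integral. Its zeros were first
bounded explicitly by Binyamini, Novikov and Yakovenko \cite{bny}, and
a polynomial bound is due to Dong, Liu and Sun \cite{dls}. For $k>1$
the general estimate of Benditkis and Novikov \cite{bn} grows with $k$.
So do the estimates obtained by Gavrilov and Iliev \cite{gi} for three
symmetric quartic potentials. The latter authors point out two
problems, for $P,Q$ independent of $\e$:
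\begin{itemize}
\item[(A)] find $K$ such that the vanishing of the first $K$
coefficients of $\mathcal P_\e(t)-t$ forces the vanishing of all of
them;
\item[(B)] find the largest number of zeros of $M_k$, taken over all $k$.
\end{itemize}
Both are usually approached in a fixed low degree, by computing
successive generating functions; see for instance \cite{gi22}.
Noetherianity arguments do not tell how $K$ depends on the degrees,
and the uniform bound for the number of limit cycles in \cite{oai} is
not effective. The universal index of \cite{mnop} concerns a different
quantity, the length of generating functions as iterated integrals.

The purpose of this paper is to treat both problems, in all degrees,
for the unfoldings of {\it Abel type}
\begin{equation}\label{class}
P=P_0+P_1y,\qquad Q=Q_0+Q_1y+Q_2y^2+Q_3y^3,
\end{equation}
where the $P_i,Q_j$ are polynomials in $x$ of degree at most $n$,
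$n\ge d$. This class includes the Li\'enard, Rayleigh and cubic Kukles
perturbations. We show (Theorem \ref{main}) that in problem (A) one can
take for $K$ an {\it absolute constant}, although the number of
parameters is unbounded. In problem (B) we get the bound $Cd^{11}n$,
whose growth in $n$ is optimal. If $P,Q$ depend analytically on $\e$,
then $k$ can be arbitrarily large, but $M_k$ still has at most
$Cd^{11}n^2$ zeros. The annulus may surround several equilibria,
degenerate or not.

There are two restrictions. We do not treat perturbations of higher
degree in $y$. We also exclude the annuli of Definition \ref{exc}, the
simplest of which belongs to $V=x^6$.

The proof has three parts. First, we put $(1_\e)$ in a formal Li\'enard
form and show that $k$ is the first order at which a composition
condition fails (Theorem \ref{formula}). Second, we compare the rational
invariants of the associated Abel equation at the two ends of the oval.
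This bounds $k$ by the order of contact of two algebraic surfaces.
Third, we eliminate $\e$. What remains is a polynomial of the form
$\sum_{i\le L}g_i(x)\tilde g_i(\tilde x)$, where $L$ does not depend on
$n$ or $V$, and such a polynomial cannot vanish to order $L$ along a
curve that is neither horizontal nor vertical.

Several ingredients come from the local center problem. The reduction
to Li\'enard form and the comparison of two branches are due to Cherkas
\cite{ch}, and the use of L\"uroth's theorem to Christopher \cite{c};
see also \cite{cl}. The invariants of Abel equations go back to
R.~Liouville \cite{l}. Lemma \ref{poly} is a variant of the vanishing
theorems of \cite{cm,gp} and rests on a result of Pakovich and Muzychuk
\cite{pm}. Some open questions are collected after the proof of the main
theorem, and Section \ref{examples} contains examples.

\section{Generating functions of Abel-type unfoldings}

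From now on $(1_\e)$ has the form (\ref{class}). We say that it has
{\it $\e$-degree $s$} if $\e P$ and $\e Q$ are polynomials in $\e$ of
degree at most $s$. The letter $C$ denotes absolute constants, not
always the same. The oval $\delta(t)$ is oriented by the flow and lies
over a segment $[x_1(t),x_2(t)]$, where $V(x_i(t))=t$.

\begin{definition}\label{exc}
The annulus $\mathcal A$ is exceptional if $V=c+q^2$, where $c$ is a
constant and $q\in\C[x]$ has a multiple root and satisfies
$q(x_1(t))\equiv-q(x_2(t))$.
\end{definition}

There are no exceptional annuli if $d$ is odd, or if all complex
critical points of $V$ are nondegenerate.

\subsection{The Li\'enard form and the generating function}

Put $Y=y+\e P$. Then $\dot x=Y$ and
$\dot Y=-(a_3+a_2Y+a_1Y^2+a_0Y^3)$, so $u=1/Y$ satisfies the Abel
equation
\begin{equation}\label{abel}
\frac{du}{dx}=a_3u^3+a_2u^2+a_1u+a_0 .
\end{equation}
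The $a_i$ belong to $\C[x][[\e]]$, with $a_3=V'+O(\e)$ and
$a_0,a_1,a_2=O(\e)$. They are also rational functions of $x$ of degree
at most $Cn$. If the $\e$-degree is $s$, they are rational in $\e$ of
degree at most $Cs$.

Let $\beta\in\e\,\C[x][[\e]]$ be the solution of (\ref{abel}) with
$\beta(0)=0$. Define $\alpha,G,F\in\C[x][[\e]]$ by
\begin{gather*}
\alpha=\exp\int_0^x(3a_3\beta^2+2a_2\beta+a_1)\,dx,\\
G=V(0)+\int_0^xa_3\alpha^2dx,\qquad
F=\int_0^x(3a_3\beta+a_2)\alpha\,dx .
\end{gather*}
Thus $G=V+O(\e)$ and $F=O(\e)$. The substitution $u=\beta+\alpha v$
gives $dv=v^3dG+v^2dF$. We take $1/v=\alpha Y/(1-\beta Y)=y+O(\e)$ as a
new variable and call it $y$ again. The foliation becomes
\begin{equation}\label{lienard}
y\,dy+dG+y\,dF=0 .
\end{equation}
The coefficient of $\e^j$ in $a_i$ has degree at most $(j+1)n$. By
induction, for $j\ge1$ that of $\beta$ has degree at most
$(3j-1)(n+1)$, that of $\alpha$ at most $3j(n+1)$, and those of $F,G$ at
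most $4j(n+1)$.

There is a unique series $X=z+O(\e)$ with coefficients in
$\C[z,1/V'(z)]$ such that $G(X)=V(z)$. In the variables $z,y$ equation
(\ref{lienard}) reads
\begin{equation}\label{normal}
dH+y\,d\Phi=0,\qquad \Phi=F(X)=\sum_{j\ge1}\e^j\Phi_j(z).
\end{equation}
Let $\partial=V'(z)^{-1}d/dz$. Lagrange's inversion formula gives
\begin{equation}\label{lagrange}
\Phi=\sum_{i\ge0}\frac{(-1)^i}{i!}\,\partial^i\int_0^z(G-V)^i\,dF .
\end{equation}
Since $g=\partial\int g\,dV$, the spaces $\partial^i\C[z]$ increase
with $i$. Hence $\Phi_j\in\partial^j\C[z]$.

For $g\in\C(z)$ write
$$
[g]=g(x_2(t))-g(x_1(t)).
$$
The functions with $[g]=0$ form a field containing the polynomial $V$.
By L\"uroth's theorem this field is $\C(h)$ for a polynomial $h$ of
degree at least two, and $V=W(h)$ with $W$ a polynomial. We take $h$
monic with $h(0)=0$; it is then unique, and therefore real. Elements of
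$\C(h)$ will also be regarded as functions of $t$, by evaluation at
either $x_i(t)$. Let $\tr:\C(z)\to\C(h)$ be the average over the fibers
of $h$. It commutes with $\partial$ and preserves polynomials.

\begin{lemma}\label{trace}
Let $g\in\C(z)$.
\begin{enumerate}
\item If $[g]\ne0$, then neither $[g]$ nor any of its derivatives
belongs to $\C(h)$.
\item If $\tr g=0$, then $g(x_1)$ is a linear combination, with constant
coefficients, of analytic continuations of $[g]$.
\end{enumerate}
\end{lemma}
{\bf Proof.} The functions $x_1,x_2$ are conjugate over $\C(h)$, so the
trace of $[g]$ from a Galois extension down to $\C(h)$ is zero. Hence
$[g]\in\C(h)$ implies $[g]=0$. In particular a nonzero $[g]$ is not
constant. As $d[g]/dt=[\partial g]$, the first claim follows by
induction.

Join two branches of $V^{-1}$ by an edge if they are obtained from
$x_1,x_2$ by a simultaneous continuation. Consider the connected
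component of $x_1$ in this graph. Its elementary symmetric functions
are fixed by the stabilizer of $x_1$ in the monodromy group, so they
are rational functions of $x_1$. These rational functions take the same
values at $x_2$, so they lie in $\C(h)$. The component therefore
contains every branch $z'$ with $h(z')=h(x_1)$. If $\tr g=0$, then
$g(x_1)$ is the average of $g(x_1)-g(z')$ over these branches. Each
such difference is a sum along edges. $\Box$

\begin{lemma}\label{poly}
Let $g\in\C[z]$, $[g]\ne0$, and suppose that $\int_{\delta(t)}y\,dg$ is
a polynomial in $t$. Then $V=c+q^2$ with $q(x_1)=-q(x_2)$, and
$g\in q\,\C[V]+\C[h]$.
\end{lemma}
{\bf Proof.} Choose $t_0\in\Sigma$ so that the vertical ray going up
from $t_0$ contains no critical value of $V$. Up to a constant factor,
the integral equals
$$
\int_{x_1(t_0)}^{x_2(t_0)}\sqrt{t-V}\,dg+
\int_{t_0}^t\sqrt{t-u}\;d[g](u).
$$
Continue this expression to infinity along the ray. There
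$[g]=\sum c_\gamma t^\gamma$ with $\gamma\in\frac1d\Z$. No integer
exponents occur, because their coefficients are the same for all
branches of $g\circ V^{-1}$. Bounded parts of the paths of integration
contribute only powers $t^{1/2-j}$, $j\ge0$. For
$\gamma\notin\frac12\Z$, the coefficient of $t^{\gamma+1/2}$ in the
asymptotic expansion is therefore
$c_\gamma\Gamma(\gamma+1)\Gamma(\frac32)/\Gamma(\gamma+\frac32)$.
It must vanish. So only exponents in $\frac12+\Z$ occur in $[g]$, and
$[g]$ changes sign after one turn around infinity.

Number the branches $z_1,\dots,z_d$ of $V^{-1}$ so that this turn acts
as $\sigma=(1\,2\,\dots\,d)$. We use the following result of \cite{pm},
restated in \cite[Section 3]{gp}. The space $\Q^d$ is an orthogonal sum
of subspaces $U_m$, where $m$ runs over the degrees of the left
composition factors of $V$, and every monodromy invariant subspace is a
sum of some of them. The vectors of $U_m$ are $m$-periodic, and
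$U_m\otimes\C$ contains $(\omega^i)_{1\le i\le d}$ for each primitive
$m$-th root of unity $\omega$.

The subspace $Z=\{b\in\Q^d:\sum b_ig(z_i)=0\}$ is invariant. Let
$x_1=z_{i_1}$ and $x_2=z_{i_2}$, and let $b$ have entries $1$ at $i_2$,
$-1$ at $i_1$ and $0$ elsewhere. We have shown that $(1+\sigma)b\in Z$.
Suppose that $b$ has a nonzero component in $U_m$. Then
$m\nmid i_2-i_1$, so $b$ is not orthogonal to $(\omega^i)$. If $m\ne2$,
neither is $(1+\sigma)b$, and hence $U_m\subset Z$.

Since $b\notin Z$, it has a nonzero component in $U_2$. Thus
$V=c+q^2$, the difference $i_2-i_1$ is odd, and $q(x_1)=-q(x_2)$.
Moreover, $[g]$ is a constant multiple of $\sum(-1)^ig(z_i)$, which is
an odd polynomial in $q(x_1)$. So $[g]=[qR(V)]$ for some polynomial
$R$. $\Box$

\medskip
Let $\kappa$ be the least $j$ with $[\Phi_j]\ne0$, and put
$\kappa=\infty$ if there is no such $j$. For finite $\kappa$ set
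$$
f=\Phi_\kappa-\tr\Phi_\kappa\in\partial^\kappa\C[z].
$$

\begin{theorem}\label{formula}
If $\kappa=\infty$, then $\mathcal P_\e$ is the identity. If
$\kappa<\infty$ and $f=\partial^Ng$ with $g\in\C[z]$, then
\begin{equation}\label{disp}
\mathcal P_\e(t)-t=-\e^\kappa\frac{d^N}{dt^N}\int_{\delta(t)}y\,dg
+O(\e^{\kappa+1}).
\end{equation}
If $\mathcal A$ is not exceptional, the coefficient of $\e^\kappa$ is
not identically zero, so that $k=\kappa$.
\end{theorem}
{\bf Proof.} A formal form $dH+\sum\e^j\omega_j$, with coefficients
holomorphic near a loop in a regular level of $H$, has a formal holonomy
$t+O(\e)$ along that loop, defined by truncation. We use two standard
facts. A change of variables ${\rm id}+O(\e)$, with coefficients
holomorphic near the loop, conjugates the holonomy and preserves the
leading term of its displacement \cite[Lemma 1]{gi}. Adding
$\e^\kappa\omega$ to the form changes the holonomy by
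$-\e^\kappa\oint\omega+O(\e^{\kappa+1})$.

Take a noncritical value $t_0\in\Sigma$ and the complex curves
$$
\Gamma=\{y^2/2+V(z)=t_0\},\qquad \bar\Gamma=\{y^2/2+W(w)=t_0\}.
$$
Remove from them the points where $V$, respectively $W$, equals a
critical value of $V$, and call the results $\Gamma^\circ$ and
$\bar\Gamma^\circ$. The map $\pi(z,y)=(h(z),y)$ is a covering of
$\bar\Gamma^\circ$ by $\Gamma^\circ$. For loops in $\Gamma^\circ$ and
$p\in\C[z,1/V']$, integration by parts gives
$$
\oint y\,d(\partial p)=\oint\frac{dp}{y}=\frac d{dt}\oint y\,dp .
$$
Hence $\oint y\,df=(d/dt)^N\oint y\,dg$. In particular this integral
vanishes on small loops around the removed points.

The form $dH+y\,d\tr\Phi$ is the pull-back by $\pi$ of a form in $w,y$.
Denote the holonomy of the latter by $\bar{\mathcal P}$. For a loop
$\ell\subset\Gamma^\circ$, the holonomy of (\ref{normal}) is
\begin{equation}\label{compare}
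\mathcal P_\ell=\bar{\mathcal P}_{\pi\ell}
-\e^\kappa\int_\ell y\,df+O(\e^{\kappa+1}).
\end{equation}
If $\ell$ is a small loop around a removed point, then
$\mathcal P_\ell={\rm id}$, because it is conjugate to a holonomy of
(\ref{lienard}), whose coefficients are polynomials. Every small loop
around a removed point of $\bar\Gamma$ has a power of the form
$\pi\ell$. The group of series $t+O(\e)$ modulo $\e^{\kappa+1}$ has no
torsion. So, modulo $\e^{\kappa+1}$, the holonomy $\bar{\mathcal P}$ is
trivial on these small loops and factors through $\pi_1(\bar\Gamma)$.

The loop $\pi\delta$ is contractible in $\bar\Gamma$. Indeed, $V<t_0$
on $(x_1,x_2)$, so $h$ omits there the value $h(x_1)=h(x_2)$. This value
is thus an endpoint of the real segment $h([x_1,x_2])$, and $W<t_0$ on
the rest of the segment. The part of $\bar\Gamma$ over the segment is an
arc, and it contains $\pi\delta$. Applying (\ref{compare}) to $\delta$,
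pushed slightly off the removed points, we obtain (\ref{disp}). If
$\kappa=\infty$, the same argument applies to every order, with $f=0$.

Suppose now that $\mathcal A$ is not exceptional and that the
coefficient in (\ref{disp}) vanishes. By Lemma \ref{poly},
$V=c+q^2$, $q(x_1)=-q(x_2)$, and $g\equiv qR(V)$ modulo $\C[h]$, with
$R\ne0$. The roots of $q$ are simple by assumption. Polynomials in $h$
contribute nothing to the integral, since $\pi\delta$ is contractible.
Being the polynomial part of $\sqrt V$, the polynomial $q$ is real or
purely imaginary. It vanishes somewhere in $(x_1,x_2)$, so $t>c$ and $q$
is real. Taking $q$ as the variable of integration, we find
\begin{equation}\label{beta}
\int_{\delta(t)}y\,d(q^{2i+1})=\gamma_i(t-c)^{i+1},\qquad
\gamma_i\ne0,\quad i\ge0 .
\end{equation}
It follows that $\deg R\le N-2$. Consequently
$\tilde f=\partial^N(qR(V))$ is a nonzero odd polynomial in $1/q$, and
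$f-\tilde f\in\C(h)$.

As $q\notin\C(h)$, the polynomial $W-c$ is not a square. Take a root of
it of odd multiplicity, and a preimage $z_0$ of this root under $h$.
Since $V-c$ has a zero of order exactly two at $z_0$, the map $h$ has
local degree two there. The local involution $\iota$ of $h$ at $z_0$
changes the sign of $q$. Hence the leading coefficient of
$\Phi-\Phi\circ\iota$ is $2\tilde f$, which has a pole at $z_0$.

On the other hand, the Morse lemma gives $G=c_\e+\xi^2$, where
$c_\e=c+O(\e)$ is constant and $\xi=q+O(\e)$ has coefficients
holomorphic at $z_0$. Write $F=F_+(\xi^2)+\xi F_-(\xi^2)$. The series
$\xi(X)=q\,(1-(c_\e-c)q^{-2})^{1/2}$ is odd under $\iota$. So
$\Phi-\Phi\circ\iota=2\xi(X)F_-(\xi(X)^2)$, and its leading coefficient
is holomorphic at $z_0$. This is a contradiction. $\Box$

\subsection{Rational invariants and the order of contact}

The series $F$ and $G$ are in general transcendental, so Theorem
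\ref{formula} alone gives no bound for $\kappa$. We shall compare
$\kappa$ with a quantity defined by the rational functions $a_i$.

Let $\K$ be an algebraic closure of $\C(t)$ containing $x_1,x_2$. A
prime on an element of $\K((\e))$ means $d/dt$. We write $\ord$ for the
order in $\e$ and $\lc$ for the leading coefficient. A substitution
$t\mapsto t+O(\e)$, defined by Taylor's formula, is an automorphism of
$\K((\e))$ which preserves both.

For $\phi\in\K$, let $\pol\phi$ be the least $N\ge0$ such that all
branches of $\phi$ are $O(|t-c|^{-N})$ at each $c\in\C$ and $O(|t|^N)$
at infinity. Puiseux expansions show that
\begin{equation}\label{rules}
\begin{gathered}
\pol(\phi\psi)\le\pol\phi+\pol\psi,\qquad
\pol(\phi+\psi)\le\max(\pol\phi,\pol\psi),\\
|\pol\phi'-\pol\phi|\le1,\qquad \pol(\phi^j)=j\pol\phi\quad(j\ge1).
\end{gathered}
\end{equation}
Also $\pol g(x_i)\le\deg g$ for $g\in\C(z)$.

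A nonzero rational function $R$ of $x$ over $\C((\e))$ expands in
$\C(x)((\e))$, and $\lc R$ has degree at most $\deg_xR$. If
$\xi\in\K[[\e]]$ has a nonconstant free term $\xi_0$, then $R(\xi)$ has
order $\ord R$ and leading coefficient $(\lc R)(\xi_0)$.

The second part of the next lemma is the reason why the bound for $k$
does not depend on the degrees in $x$.

\begin{lemma}\label{elim}
Let $J,I$ be rational functions of $x$ over $\C((\e))$, of degree at
most $N$, with $J$ nonconstant and $I\ne0$. Let $\xi\in\K[[\e]]$ have a
nonconstant free term, and suppose that
$$
J(\xi)=J(x_1),\qquad E:=\frac{I(x_1)}{I(\xi)}-1\ne0 .
$$
\begin{enumerate}
\item One has $\pol\lc E\le2N^2$.
\item If $J,I$ are rational in $\e$ of degree at most $D$, then
$\ord E\le D\,2^{6D+4}$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Write $J=J_0/J_1$ and $I=I_0/I_1$ in lowest terms, and put
$$
A=J_0(x)J_1(\tilde x)-J_1(x)J_0(\tilde x),\qquad
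B=I_0(x)I_1(\tilde x)-I_1(x)I_0(\tilde x).
$$
Then $A\ne0$, $A(x_1,\xi)=0$, and
$b:=B(x_1,\xi)=E\,I_1(x_1)I_0(\xi)\ne0$.

1. Consider $\Res_{\tilde x}\bigl(A,\,B-T I_1(x)I_0(\tilde x)\bigr)$.
As a polynomial in $\tilde x$, $A$ has no root independent of $x$, and
hence no root in common with $I_0(\tilde x)$. So the resultant is a
nonzero polynomial in $x,T$. It has degree at most $2N^2$ in $x$ and
vanishes at $(x_1,E)$. The terms of lowest order in $\e$ give a
nontrivial polynomial equation for $\lc E$, whose coefficients are
polynomials in $x_1$ of degree at most $2N^2$. The usual bound for the
roots in terms of the ratios of the coefficients proves the claim.

2. Now $J_0,J_1,I_0,I_1$ can be taken in $\C[x,\e]$, of degree at most
$D$ in $\e$. It suffices to bound $\ord b$. If $\xi$ equals its free
term $\xi_0$, then $b$ is a polynomial in $\e$ and $\ord b\le D$.
Assume that $\xi\ne\xi_0$. Write
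$A(x_1,\tilde x)=(\tilde x-\xi_0)^jA_*(\tilde x)$ with
$A_*(\xi_0)\ne0$. Since $A_*(\xi)=0$, the series $\xi-\xi_0$ divides
$A_*(\xi_0)$, which is a polynomial in $\e$ of degree at most $D$.
Therefore
\begin{equation}\label{speed}
\ord(\xi-\xi_0)\le D .
\end{equation}

The polynomial $A$ does involve $\e$, because $\xi\notin\K$. So
$$
\Res_\e(A,T-B)=\sum_i\chi_i(x,\tilde x)\,T^i
$$
is nonzero. It vanishes at $(x,\tilde x,T)=(x_1,\xi,b)$. Let $\chi$ be
the nonzero $\chi_i$ of least index. As $b\ne0$, the series $b$ divides
$\chi(x_1,\xi)$ in $\K[[\e]]$.

The polynomial $\chi$ depends on $\tilde x$ only through the
coefficients of the powers of $\e$ in $J_0,J_1,I_0,I_1$. There are at
most $4D+4$ of these, and $\chi$ has degree at most $2D$ in them.
Counting monomials, we can write
$$
\chi=\sum_{i=1}^Lg_i(x)\,\tilde g_i(\tilde x),\qquad L\le2^{6D+4},
$$
with nonzero polynomials $g_i$ and linearly independent polynomials
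$\tilde g_i$. The Wronskian of the $\tilde g_i$ is a nonzero polynomial
over $\C$, so it does not vanish at $\xi_0\notin\C$. Hence $\xi_0$ has
multiplicity less than $L$ as a root of $\chi(x_1,\tilde x)$. By
(\ref{speed}), $\ord b\le\ord\chi(x_1,\xi)\le DL$. $\Box$

\begin{proposition}\label{bounds}
If $\kappa<\infty$, then $\pol[f]\le Cn^2$. If, in addition, the
unfolding has $\e$-degree $s$, then $\kappa\le C^s$.
\end{proposition}
{\bf Proof.} {\it Step 1: the invariants.} In the variable
$U=u+a_2/(3a_3)$, equation (\ref{abel}) becomes
$dU/dx=a_3U^3+c_1U+c_0$, where
$$
c_1=a_1-\frac{a_2^2}{3a_3},\qquad
c_0=a_0-\frac{a_1a_2}{3a_3}+\frac{2a_2^3}{27a_3^2}
+\frac d{dx}\Bigl(\frac{a_2}{3a_3}\Bigr).
$$
The substitution $u=\beta+\alpha v$ replaces $(a_3,c_1,c_0)$ by
$(\alpha^2a_3,\ c_1-\alpha_x/\alpha,\ c_0/\alpha)$. A change of the
independent variable multiplies all three functions by its derivative.
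Put
$$
\theta=9a_3c_0^2,\qquad
\rho=\frac d{dx}\log\frac{c_0}{a_3}-3c_1,\qquad
J=\frac{\rho^3}{\theta},\qquad I=\frac{J_x^3}{\theta}.
$$
Then $\theta\,dx^3$ and $\rho\,dx$ are invariant under both operations.
We check in a moment that $c_0\ne0$. These four functions are rational
in $x$ of degree at most $Cn$. When the $\e$-degree is $s$, they are
rational in $\e$ of degree at most $Cs$. All estimates below that
involve $s$ refer to this case.

For $i=1,2$ put
$$
X_i=X(x_i(t)),\qquad \varphi_i=\Phi(x_i(t)),\qquad
S_i=\varphi_i''+\tfrac29(\varphi_i')^3 .
$$
We have $\varphi_i=O(\e)$ and
$\varphi_2-\varphi_1=\e^\kappa[f]+O(\e^{\kappa+1})$. Hence
\begin{equation}\label{diffS}
S_2-S_1=\e^\kappa[f]''+O(\e^{\kappa+1}),
\end{equation}
and $[f]''\ne0$ by Lemma \ref{trace}. After the substitutions
$u=\beta+\alpha v$ and $x=X_i$, the Abel equation is
$v'=v^3+\varphi_i'v^2$. Computing $c_0$ in both variables gives
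\begin{equation}\label{Sc}
S_i=3\,c_0(X_i)X_i'/\alpha(X_i).
\end{equation}
In particular $c_0\ne0$. In the same way,
\begin{equation}\label{inv}
S_i^2=\theta(X_i)(X_i')^3,\qquad
\rho_i:=S_i'/S_i+(\varphi_i')^2=\rho(X_i)X_i' .
\end{equation}
As $X_i'=1/V'(x_i)+O(\e)$, both $S_i$ have the same order $l$, and
$$
1\le l\le\kappa,\qquad l\le Cs,\qquad
\pol\bigl((\lc S_i)^{\pm1}\bigr)\le Cn .
$$
If $l=\kappa$, both claims follow from (\ref{diffS}) and (\ref{rules}).

\smallskip
{\it Step 2: comparison at equal values of $t$.} Assume now that
$r=\kappa-l>0$. Then $S_1$ and $S_2$ have the same leading coefficient
$S_0$, which belongs to $\C(h)$. Choose
$\lambda_i=(\e^{-l}S_i)^{2/3}\in\K[[\e]]$ with a common free term
$\lambda_0$, and put
$$
\nu=\frac{[f]''}{S_0},\qquad
j_i=\frac{\rho_i}{\lambda_i}
=-\frac32\Bigl(\frac1{\lambda_i}\Bigr)'+\frac{(\varphi_i')^2}{\lambda_i}.
$$
By Lemma \ref{trace}, $\nu\notin\C(h)$. By (\ref{inv}),
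$j_i^3=\e^{2l}J(X_i)$. From (\ref{diffS}) we get
\begin{equation}\label{diffj}
\frac{\lambda_2}{\lambda_1}=1+\tfrac23\e^r\nu+O(\e^{r+1}),\qquad
j_2-j_1=\e^r(\nu/\lambda_0)'+O(\e^{r+1}).
\end{equation}
In view of (\ref{rules}), it remains to prove that
\begin{equation}\label{goal}
r\le C^s,\qquad \pol\bigl((\nu/\lambda_0)'\bigr)\le Cn^2 .
\end{equation}

Let $\mu=\min_i\ord j_i'$. Suppose that $\mu>r$. Then the free term of
$j_i$ is constant, so $(1/\lambda_0)''=0$. By (\ref{diffj}) also
$(\nu/\lambda_0)''=0$. Thus $\nu\in\C(t)\subset\C(h)$, which is false.
Therefore $\mu\le r$, and $J$ is not constant. The identity
$$
27(j_i')^3=\e^{2l}\,(J_x^3/J^2)(X_i)\,(X_i')^3
$$
shows that both $j_i'$ have order $\mu$, and that
$$
\mu\le Cs,\qquad \pol\bigl((\lc j_i')^{\pm1}\bigr)\le Cn .
$$
If $\mu=r$, then $(\nu/\lambda_0)''=\lc j_2'-\lc j_1'$, and
(\ref{goal}) follows.

\smallskip
{\it Step 3: comparison at equal values of $J$.} Assume that $\mu<r$.
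Divide the equation $j_2(t+\zeta)-j_2(t)=j_1(t)-j_2(t)$ by $\e^\mu$ and
apply Hensel's lemma. We obtain $\tau=t+\zeta$, with
$\zeta\in\e^{r-\mu}\K[[\e]]$, such that $j_2\circ\tau=j_1$. If
$\zeta\ne0$, then
\begin{equation}\label{zeta}
\lc\zeta=-\frac{\lc(j_2-j_1)}{\lc j_1'}
=-\frac{\lc(j_2^3-j_1^3)}{\lc\bigl((j_1^3)'\bigr)} .
\end{equation}
Here we used that $\ord j_1\le\mu<r$, so that $\lc j_1=\lc j_2$ and
$\lc j_1'=\lc j_2'$. The series $j_i^3$ are the values at $x_i$ of one
series with coefficients in $\C(z)$. Hence the last numerator in
(\ref{zeta}) has the form $[g]$, and the last denominator lies in
$\C(h)$. So $\lc\zeta$ itself has the form $[g]$ with $g\in\C(z)$.

Define $e$ by
$$
1+e=(\lambda_2\circ\tau)\,\tau'/\lambda_1 .
$$
Since $j_2\circ\tau=j_1$, we have
$(\rho_2\circ\tau)\tau'=(1+e)\rho_1$. Take the logarithmic derivative of
$1+e$ and use $\lambda_i'/\lambda_i=\frac23(\rho_i-(\varphi_i')^2)$.
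This gives
$$
\frac{\zeta''}{\tau'}=\frac{e'}{1+e}-\frac23e\rho_1
+\frac23\Bigl((\varphi_2'\circ\tau)^2\tau'-(\varphi_1')^2\Bigr).
$$
Put $m=\min(\ord\zeta,r)$, so that $m\ge r-\mu$ and $\ord e\ge m$. The
last term has order greater than $m$, because $\varphi_i=O(\e)$. Let
$\bar\zeta,\bar e$ be the coefficients of $\e^m$ in $\zeta,e$. Then
\begin{equation}\label{key}
\bar\zeta''=\bar e'-\bar e\,\lambda_0'/\lambda_0 .
\end{equation}

We claim that $\bar e\ne0$. Otherwise $\bar\zeta''=0$. But $\bar\zeta$
is either zero or $\lc\zeta$, so $\bar\zeta=0$ by Lemma \ref{trace}.
This means that $\ord\zeta>m=r$. Then (\ref{diffj}) gives
$\bar e=\frac23\nu\ne0$, a contradiction.

Let $\tilde X=X_2\circ\tau$. We have $J(\tilde X)=J(X_1)$, and hence
$J_x(\tilde X)\tilde X'=J_x(X_1)X_1'$. Together with (\ref{inv}), this
yields
$$
(1+e)^3=I(X_1)/I(\tilde X).
$$
The substitution $t\mapsto G(x_1(t))$ takes $X_1$ to $x_1$, and
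$\tilde X$ to a series $\xi$ with free term $x_2$. So Lemma \ref{elim}
applies, with $\ord E=m$ and $\lc E=3\bar e$. It gives
$$
r-\mu\le m\le C^s,\qquad \pol\bar e\le Cn^2 .
$$
This proves the first inequality in (\ref{goal}). The second is trivial
if $(\nu/\lambda_0)'=0$. Otherwise $\ord\zeta=r-\mu=m$, and
$(\nu/\lambda_0)'=-\bar\zeta\lc j_1'$ by (\ref{zeta}). Since
$\pol\bar\zeta\le Cn^2$ by (\ref{key}), the second inequality holds as
well. $\Box$

\subsection{Main result}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let
$\mathcal A$ be a non-exceptional period annulus of $H=y^2/2+V(x)$,
$\deg V=d$. Let $(1_\e)$ be an unfolding of the form $(\ref{class})$, of
degree at most $n$ in $x$, $n\ge d$. Assume that $\mathcal P_\e$ is not
the identity, and let $M_k$ be the generating function.
\begin{enumerate}
\item If the unfolding has $\e$-degree $s$, then $k\le C^s$. In
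particular, $k\le C$ when $P,Q$ do not depend on $\e$.
\item For any analytic dependence on $\e$,
$$
M_k(t)=\frac{d^N}{dt^N}\int_{\delta(t)}y\,dg(x),
$$
where $N\le C\min(n^2,kn)$ and $g$ is a polynomial of degree at most
$2dN$.
\item The function $M_k$ has at most $Cd^{11}\min(n^2,kn)$ zeros in
$\Sigma$, counted with multiplicity.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For fixed $V$ and $s$, the bound for the number of zeros is linear
in $n$, and this order is attained. By Lemma \ref{poly} and
(\ref{beta}), the kernel of $g\mapsto\int_\delta y\,dg$ on polynomials
is $\C[h]$. So the functions $M_1$ of the unfoldings $P=0$, $Q=g'(x)y$
form a space of dimension at least $(n+1)/2$. Some element of this space
has at least $(n-1)/2$ simple zeros.
\item The constant $C$ can be computed from the proof. The value
obtained in part 1 is very large, and we make no claim of sharpness.
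\item Definition \ref{exc} is used only to show that the coefficient in
(\ref{disp}) is nonzero. Proposition \ref{bounds} holds for all annuli.
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{formula},
$k=\kappa$. Part 1 is then contained in Proposition \ref{bounds}.

That proposition also gives $\pol[f]\le Cn^2$. Formula (\ref{lagrange})
and the degree bounds for $F,G$ give $\pol[f]\le Ckn$. By the second
part of Lemma \ref{trace}, there is an integer $N$ with
$$
\pol f(x_1)\le N,\qquad n\le N\le C\min(n^2,kn).
$$
Since $f\in\partial^{\max(k,N)}\C[z]$, we can write $f=-\partial^Ng$
with $g$ rational. A finite pole of $g$ would produce a pole of a branch
of $f(x_1(t))$ of order greater than $N$. So $g$ is a polynomial. If
$\deg g>2dN$, then $f(x_1(t))$ would grow faster than $t^N$ at infinity.
Hence $\deg g\le2dN$, and part 2 follows from (\ref{disp}).

For part 3, let $\Delta$ be the characteristic polynomial of
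multiplication by $V$ on $\R[x]/(V')$. It has degree $d-1$, and $V'$
divides $\Delta(V)$. Give $x,dx$ the weight $1$ and $y,dy$ the weight
$d/2$. Integration by parts reduces every polynomial form to a sum of
forms $y^ip(x)\,dx$, without increasing the weight. We have
$$
\Delta(t)\frac d{dt}\int_\delta y^ip\,dx
=i\int_\delta\Delta(H)\,y^{i-2}p\,dx .
$$
The only nonpolynomial term on the right is $\Delta(V)p\,dx/y$, for
$i=1$. On the oval it equals $-(\Delta(V)/V')\,p\,dy$. Thus
$\Delta\,d/dt$ maps integrals of polynomial forms to integrals of
polynomial forms, and raises the weight by at most $d(d-2)$.
Multiplication by $\Delta'(t)$ does the same. Now use
$$
\Delta^{j+1}\frac{d^{j+1}}{dt^{j+1}}
=\Bigl(\Delta\frac d{dt}-j\Delta'\Bigr)\Delta^j\frac{d^j}{dt^j}.
$$
It follows that $\Delta^NM_k$ is the integral over $\delta(t)$ of a
polynomial form of degree at most $d^2N+d$. Taking the real part, we may
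assume that the form is real.

By \cite[Theorem 1.1]{dls}, if $\deg H\le a+1$ with $a\ge2$, then the
integral of a polynomial form of degree at most $b$ has at most
$13a^{12}+18a^9\max(b-a,0)$ isolated zeros on the regular ovals of $H$,
counted with multiplicity. With $a=d$ and $b=d^2N+d$, this is at most
$Cd^{11}N$. $\Box$

\medskip
The cyclicity of a compact invariant part of a period annulus in an
analytic family is attained along some analytic arc in the parameter
space \cite{g}. Part 3 of Theorem \ref{main} applies to every such arc,
which gives the following.

\begin{corollary}
In the family of all perturbations $(\ref{class})$ of degree at most $n$
in $x$, $n\ge d$, the cyclicity of every non-exceptional open period
annulus is at most $Cd^{11}n^2$.
\end{corollary}

\noindent{\bf Open questions}
\begin{enumerate}
\item What is the smallest admissible $K$ when $s=1$? Section
\ref{third} shows that $K\ge3$.
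\item For perturbations of higher degree in $y$, is $k$ bounded in terms
of that degree and of $s$ alone? Equation (\ref{abel}) and its rational
invariants are no longer available.
\item Does Theorem \ref{main} hold for exceptional annuli?
\item Can $n^2$ be replaced by $n$ for arbitrary analytic dependence on
$\e$? The square enters only through the first part of Lemma \ref{elim}.
\end{enumerate}

\section{Examples}\label{examples}

\subsection{The symmetric quartic potentials}

The eight-loop, double-heteroclinic and global-center Hamiltonians
studied in \cite{gi} have the potentials
$$
\tfrac14(x^2-1)^2,\qquad -\tfrac14(x^2-1)^2,\qquad \tfrac14(x^2+1)^2 .
$$
All their critical points are nondegenerate, so Theorem \ref{main}
applies to each of their period annuli. One has $\C(h)=\C(V)$ for the
two annuli inside the eight-loop, and $h=x^2$ for the others.

The estimates of \cite[Theorems 4--6]{gi} concern $P,Q$ independent of
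$\e$ and grow like $kn$. For unfoldings of Abel type only the values
$k\le C$ occur in them. So each annulus produces at most $Cn$ limit
cycles, whatever the order of the generating function.

\subsection{A third-order unfolding with arbitrary potential}\label{third}

Take any $V$, any period annulus, and
$$
P=0,\qquad Q=y^3-3xV'(x)\,y .
$$
Here $a_3=V'$, $a_2=3\e xV'$, $a_1=0$ and $a_0=-\e$, whence
$c_0=2\e^3x^3V'$. By (\ref{Sc}), $S_i=6\e^3x_i^3+O(\e^4)$. Since
$x_1^3\ne x_2^3$, formula (\ref{diffS}) gives $\kappa=3$ and
$\partial^2f=6(z^3-\tr z^3)$. By (\ref{disp}), the coefficients of $\e$
and $\e^2$ in the displacement map vanish, and
$$
M_3''(t)=-18\int_{\delta(t)}x^2y\,dx<0 .
$$
So $k=3$, and at most two limit cycles bifurcate from the annulus. This
computation is valid for exceptional annuli too.

\end{document}
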